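\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcounter{num}[section]
\renewcommand{\thenum}{\arabic{section}.\arabic{num}}
\newcommand{\Head}[1]{\par\medskip\refstepcounter{num}{\bf #1 \thenum\ }}
\newcommand{\ItHead}[1]{\par\medskip\refstepcounter{num}{\it #1 \thenum\ }}
\newcommand{\Th}{\Head{Theorem}}
\newcommand{\Lemma}{\Head{Lemma}}
\newcommand{\Pred}{\Head{Proposition}}
\newcommand{\St}{\Head{Statement}}
\newcommand{\Cor}{\Head{Corollary}}
\newcommand{\Def}{\ItHead{Definition}}
\newcommand{\Note}{\ItHead{Note}}
\newcommand{\Proof}{\par\smallskip{\bf Proof. }}
\newcommand{\ProofOf}[1]{\par\medskip{\bf Proof of #1. }}
\newcommand{\End}{\hfill$\square$\par\medskip}
\newcommand{\Sec}[1]{\par\bigskip\refstepcounter{section}%
  {\bf \arabic{section}. #1}\par\medskip}

\def\F{\mathbb{F}}
\def\D{\mathcal{D}}
\def\eps{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
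\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Spec}{Spec}

\title{On subspaces in sumsets and Ramsey numbers\\ of binary vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center} Annotation. \end{center}

{\it \small
Let $R(2,t)$ be the least $n$ such that every sum--free subset of $\F_2^n$ is
disjoint from some subspace of dimension $t$. Z.~Hunter and C.~Pohoata proved
that $R(2,t)=O(t^7)$, while the published lower bounds are linear. We prove
that $R(2,t)\ge t^{2-o(1)}$. We also improve, for small densities, the niveau
set bound in B.~Green's problem on the largest subspace of a sumset $A+A$.
}

\Sec{Introduction.}

Let $n$ be a positive integer and let $\F_2^n$ be the $n$--dimensional space
over the field with two elements. The word {\it subspace} always means a linear
subspace, and a translate of a subspace is called a {\it coset}. The number of
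non--zero coordinates of a vector $x$ is its {\it weight} $|x|$. We write
$[n]=\{1,\dots,n\}$ and take logarithms to base two.

Consider a set $A\subseteq\F_2^n$ of density $\alpha=|A|/2^n$ and put
$L=\log(1/\alpha)$. How large a subspace, or a coset, must the sumset
$$
    A+A=\{a+a' ~:~ a,a'\in A\}
$$
contain? The question was raised by B.~Green \cite{Green} as a model for the
problem of arithmetic progressions in sumsets. The first part of the next
theorem is due to T.~Sanders \cite{Sanders}. The second part is Green's version
of the niveau sets of I.~Ruzsa \cite{Ruzsa}.

\Th {\bf (Sanders, Green)} \label{t:known}
{\it There is an absolute constant $c>0$ with the following properties.
For every $A\subseteq\F_2^n$ of density $\alpha>0$ the set $A+A$ contains a
subspace of dimension $\lfloor c\alpha n\rfloor$. For all large $n$ there is a
set $A$ of density at least $1/4$ such that every coset contained in $A+A$ has
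codimension at least $c\sqrt n$.}
\medskip

Direct products of such examples give density $2^{-L}$ and codimension of order
\begin{equation}\label{f:niveau}
    \sqrt{nL}\,.
\end{equation}

The case of small $\alpha$ is connected with Ramsey theory. A set
$Z\subseteq\F_2^n$ is {\it sum--free} if the equation $x+x'+x''=0$ has no
solutions in $Z$. Let $R(2,t)$ be the least $n$ such that every sum--free subset
of $\F_2^n$ is disjoint from some subspace of dimension $t$. Equivalently, it is
the least $n$ such that every red--blue colouring of the non--zero vectors of
$\F_2^n$ has a blue subspace of dimension $2$ or a red subspace of dimension $t$.
P.~Nelson and K.~Nomoto \cite{NN} met this analogue of the Ramsey number
$R(3,t)$ in their work on claw--free binary matroids and asked how fast it
grows. Exponential upper bounds were obtained in \cite{NN,FY}. Using ideas of
Z.~Kelley and R.~Meka \cite{KM}, Hunter and Pohoata \cite{HP} found large
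subspaces in sumsets of sparse sets and deduced a polynomial bound.

\Th {\bf (Hunter, Pohoata)} \label{t:HP}
{\it We have $R(2,t)=O(t^7)$.}
\medskip

As far as we know, all published lower bounds for $R(2,t)$ are linear in $t$.

We give new constructions for both problems. Put
$$
    \omega(t)=2^{C\sqrt{\log t\cdot\log\log t}}\,,
$$
where $C$ is a sufficiently large absolute constant. Thus $\omega(t)=t^{o(1)}$.

In section \ref{s:examples} we show that (\ref{f:niveau}) is not the true order
when $L$ is large. For cosets and $L\le\sqrt n$ we replace it by $L\sqrt n$
(Theorem \ref{t:cosets}). For subspaces much more is true. Codimension
$n^{1-\eps}$ is forced already when $L$ is a power of $\log n$
(Theorem \ref{t:quasi}), and for larger $L$ we have the following result.

\Th \label{t:sumsets}
{\it Let $t$ be a sufficiently large integer, $L$ be a real number, and $n$ be
an integer such that
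$$
    t\le n\le \frac{Lt}{\omega(t)}\,.
$$
Then there is a set $A\subseteq\F_2^n$ of density at least $2^{-L}$ such that
$A+A$ contains no subspace of dimension $t$.}
\medskip

For example, for small $\theta>0$ and every $n$ there is a set of size at least
$2^{(1-\theta)n}$ whose sumset contains only subspaces of dimension at most
$\theta^{-1-o(1)}$.

In \S\ref{s:ramsey} we prove our main theorem.

\Th \label{t:main}
{\it For all sufficiently large $t$ we have
$$
    R(2,t)\ge \frac{t^2}{\omega(t)}=t^{2-o(1)}\,.
$$}

Let us indicate which ingredients are borrowed. The basic block (Lemmas
\ref{l:pair} and \ref{l:block}) is the construction of E.~Lubetzky and U.~Stav
\cite{LS} of non--linear index codes which are much shorter than linear ones,
translated into the language of sumsets. It rests on the two--prime method of
P.~Frankl and R.~Wilson \cite{FW} and N.~Alon \cite{Alon}, and on the rank
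criterion of \cite{BBJK}. We include the proofs. In the integers, many copies of
a niveau set were combined by E.~Croot, I.~Ruzsa and T.~Schoen \cite{CRS} to
obtain sparse sets without long progressions in their sumsets. In
\S\ref{s:ramsey} we use systems of characters whose short linear relations have
small rank. This weak form of dissociativity was studied in $\mathbb{Z}_N$ by
I.\,D.~Shkredov \cite{Shkredov}.

Our results do not determine the order of $R(2,t)$, since a gap remains between
Theorems \ref{t:HP} and \ref{t:main}. Nor do they change the exponent $1/2$ in
Theorem \ref{t:known} when $\alpha$ is fixed.

\Sec{Some examples of sumsets without large subspaces.}
\label{s:examples}

We shall twice use the following remark. A coset of codimension $c$ in $\F_2^m$
projects bijectively onto some $m-c$ coordinates. Therefore
\begin{equation}\label{f:heavy}
    \mbox{every coset of codimension $c$ in $\F_2^m$ has a vector of weight
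    at least $m-c$.}
\end{equation}

We begin with cosets.

\Th \label{t:cosets}
{\it Let $n,t$ be integers, $8\le t\le n$, let $L\ge2$ be a real number, and
suppose that $n-t+1\le 2^{-6}L\sqrt t$. Then there is a set $A\subseteq\F_2^n$
of density at least $2^{-L}$ such that $A+A$ contains no coset of dimension
$t$.}

\Note
Let $n$ be large. For $2\le L\le\sqrt n$ we can take
$t=n+1-\lfloor2^{-7}L\sqrt n\rfloor$, so that all cosets in $A+A$ have
codimension $\gg L\sqrt n$. For $2^7\sqrt n\le L\le n$ we can take
$t=\lceil2^{12}(n/L)^2\rceil$.
\medskip

The gain over a direct product comes from the next lemma. It places $M$ copies
of an $m$--dimensional example in a space whose dimension may be much less than
$Mm$.

\Lemma \label{l:copies}
{\it Let $m,r,M,t,n$ be positive integers such that
$$
    \max\{3,2m\}\le t\le n\,,\qquad Mr\ge2(n-t+1)\,.
$$
Let $A_0\subseteq\F_2^m$ have density $\beta$, and suppose that $A_0+A_0$
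contains no subspace (respectively, no coset) of codimension less than $r$.
Then there is a set $A\subseteq\F_2^n$ of density at least $\beta^M$ such that
$A+A$ contains no subspace (respectively, no coset) of dimension $t$.}

\Proof
Choose linear maps $\pi_1,\dots,\pi_M:\F_2^n\to\F_2^m$ uniformly and
independently. Fix a subspace $V$ of dimension $t$. If $\codim\pi_j(V)\ge r$,
then some $r$ linearly independent functionals on $\F_2^m$ vanish on $\pi_j(V)$.
There are at most $2^{mr}$ choices of the functionals, and for each choice the
probability of vanishing is $2^{-tr}$. So the probability that
$\codim\pi_j(V)\ge r$ for all $j$ is at most
$$
    2^{(m-t)rM}\le 2^{-trM/2}\le 2^{-t(n-t+1)}\,.
$$
The number of subspaces $V$ is at most
$2^{t(n-t)}\prod_{i\ge1}(1-2^{-i})^{-1}<4\cdot2^{t(n-t)}$. Since
$4\cdot 2^{-t}<1$, we can fix the maps so that every $V$ has an index $j$ with
$\codim\pi_j(V)<r$.

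For $z_1,\dots,z_M\in\F_2^m$ put
$$
    A=\{x\in\F_2^n ~:~ \pi_j(x)\in A_0+z_j \mbox{ for all } j\in[M]\}\,.
$$
The average density of $A$ over all $z_1,\dots,z_M$ equals $\beta^M$, and we
take a choice with at least this density. For each $j$ we have
$\pi_j(A+A)\subseteq A_0+A_0$. Hence the inclusion $z+V\subseteq A+A$ with
$\dim V=t$ would put a set $\pi_j(z)+\pi_j(V)$ of codimension less than $r$
inside $A_0+A_0$. This proves the assertion for cosets, and the case $z=0$ proves
it for subspaces.
\End

\ProofOf{Theorem \ref{t:cosets}}
Let $r=\lfloor\sqrt{t/8}\rfloor$, $m=4r^2$, $M=\lfloor L/2\rfloor$. Consider
Green's niveau set
$$
    A_0=\{x\in\F_2^m ~:~ 2|x|<m-r+1\}\,.
$$
It has the same size as the set $\{x:2|x|>m+r-1\}$. The remaining vectors have
at most $r$ different weights, and each weight accounts for a proportion at most
$m^{-1/2}=1/(2r)$ of the space. So the density of $A_0$ is at least $1/4$. All
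vectors of $A_0+A_0$ have weight less than $m-r+1$. By (\ref{f:heavy}) this set
contains no coset of codimension less than $r$. Finally, $2m\le t$ and
$$
    Mr\ge\frac L4\cdot\frac{\sqrt t}{6}\ge2(n-t+1)\,.
$$
Lemma \ref{l:copies} gives the required set, of density at least
$4^{-M}\ge2^{-L}$.
\End

Now we turn to subspaces.

\Th \label{t:quasi}
{\it Let $k$ be a positive integer and $\eps\in(0,1)$. For all sufficiently
large $n$ there is a set $A\subseteq\F_2^n$ of density at least
$2^{-C(k,\eps)\log^k n}$ such that every subspace contained in $A+A$ has
codimension at least $n^{k/(k+1)-\eps}$.}
\medskip

Already for $k=2$ and small $\eps$ this exceeds (\ref{f:niveau}) by a power of
$n$. The proof requires a definition and two lemmas, which in substance belong
to \cite{LS}.

\Def \label{d:pair}
Let $p$ be an odd prime, $P$ be an $m\times m$ matrix over $\F_p$, and $Q$ be an
$m\times m$ matrix over $\F_2$. We call $(P,Q)$ a {\it complementary pair} if all
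diagonal entries of both matrices are non--zero and for any $i\ne j$ at least one
of the entries $P_{ij}$, $Q_{ij}$ is zero. The rank of each matrix is taken over
its own field.

\Lemma \label{l:pair}
{\it Let $k\ge1$, $w\ge2$ be integers, $D$ be a power of two, $\ell=(k+1)D-1$,
and $p>k$ be an odd prime. Then for every positive integer $m\le w^\ell$ there is
a complementary pair of size $m$ with
$$
    \rk P\le\binom{\ell}{k}w^k\,,\qquad \rk Q\le\binom{\ell}{D-1}w^{D-1}\,.
$$}

\Proof
Identify $[m]$ with a set of $m$ distinct words from $[w]^\ell$. Let
$\delta(i,j)$ be the number of positions in which the words $i$ and $j$ differ.
Put
$$
    P_{ij}=\prod_{a=1}^k(\delta(i,j)-aD) \pmod p\,,\qquad
    Q_{ij}=\sum_{b=0}^{D-1}\binom{\delta(i,j)}{b} \pmod 2\,.
$$
Then $P_{ii}=(-D)^kk!\ne0$ and $Q_{ii}=1$. Let $i\ne j$ and
$\delta=\delta(i,j)$. By Pascal's rule $Q_{ij}\equiv\binom{\delta-1}{D-1}\pmod2$,
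and by Lucas' theorem this number is odd exactly when $D$ divides $\delta$.
In that case $\delta\in\{D,2D,\dots,kD\}$ and $P_{ij}=0$. So the pair is
complementary.

For $d\le\ell$, the functions on $[w]^\ell$ which depend on at most $d$ letters
span a space of dimension at most $\binom{\ell}{d}w^d$, over any field. Fix $i$.
As a function of $j$, the number $\delta(i,j)$ is a sum of functions of one
letter. Hence every row of $P$ lies in this space with $d=k$. Further,
$\binom{\delta(i,j)}{b}$ counts the sets of $b$ positions in all of which $j$
differs from $i$. Hence every row of $Q$ lies in this space with $d=D-1$.
\End

Let $(P,Q)$ be a complementary pair of size $m$. For $x\in\F_2^m$ let $h(x)$ be
the sum, in $\F_p^m$, of the columns of $P$ whose indices $j$ satisfy $x_j=1$.
The map $h$ takes values in the column space of $P$, which has $p^{\rk P}$
elements. Put $N_i=\{j\ne i:P_{ij}\ne0\}$ and
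\begin{equation}\label{f:S}
    S=\bigcup_{i=1}^m\{y\in\F_2^m ~:~ y_i=1,\ y_j=0 \mbox{ for all } j\in N_i\}\,.
\end{equation}

\Lemma \label{l:block}
{\it With this notation the following holds.\\
$1)$ If $x+x'\in S$, then $h(x)\ne h(x')$.\\
$2)$ Every subspace of $\F_2^m$ of codimension less than $m/\rk Q$ meets $S$.}

\Proof
Suppose that $x+x'$ belongs to the $i$--th set in (\ref{f:S}). Then $x$ and $x'$
agree on $N_i$ and differ at $i$. So the $i$--th coordinate of $h(x)-h(x')$ is
$\pm P_{ii}\ne0$.

Now let $W$ be a subspace disjoint from $S$. For each $i$ the functional $y_i$
vanishes at every $y\in W$ at which all $y_j$, $j\in N_i$, vanish. So on $W$ it
is a linear combination of these functionals. In other words, there is a vector
$\gamma_i\in W^\perp$ which is supported on $N_i\cup\{i\}$ and has $i$--th
coordinate $1$. Let $\Gamma$ be the matrix with rows $\gamma_1,\dots,\gamma_m$.
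The entrywise product of $\Gamma$ and $Q$ is the identity matrix, and it is a
submatrix of $\Gamma\otimes Q$. Therefore
$m\le\rk\Gamma\cdot\rk Q\le\codim W\cdot\rk Q$.
\End

\ProofOf{Theorem \ref{t:quasi}}
Fix an odd prime $p>k$. Since $n$ is large, there is a power of two $D$ for which
$\ell=(k+1)D-1$ satisfies
$$
    \frac\eps8\log n\le\ell\le\frac\eps2\log n\,.
$$
Let $w=\lceil n^{1/\ell}\rceil$, so that $2\le w\le2n^{1/\ell}\le2^{1+8/\eps}$.
Lemma \ref{l:pair} with $m=n$ gives a pair with
$\rk P\le(\ell w)^k=O_{k,\eps}(\log^kn)$ and
$$
    \rk Q\le2^\ell w^{D-1}\le4^\ell n^{(D-1)/\ell}\le n^{\eps+1/(k+1)}\,.
$$
Let $A$ be a largest level set of $h$. Its density is at least $p^{-\rk P}$. By
Lemma \ref{l:block} the set $A+A$ is disjoint from $S$, and so every subspace in
it has codimension at least $n/\rk Q$.
\End

In the rest of the paper both ranks have to be small.

\Cor \label{c:pair}
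{\it For every $m\ge4$ there are an odd prime $p$, a complementary pair $(P,Q)$
of size $m$, and an integer $\rho=\rho(m)\ge3$ such that
$$
    p\cdot\rk P\le\rho\,,\qquad \rk Q\le\rho\,,\qquad
    \log\rho=O(\sqrt{\log m\cdot\log\log m})\,.
$$}

\Proof
Let $u\ge2$ be the least power of two with $u^{u^2-1}\ge m$, and let $p$ be a
prime with $u<p\le2u$. Apply Lemma \ref{l:pair} with $D=w=u$ and $k=u-1$. Then
$\ell=u^2-1$, and both ranks are at most $(\ell u)^{u-1}\le u^{3u-3}$. So we can
take $\rho=u^{3u}$. By minimality $u^2\log u\ll\log m$. In particular
$\log u\ll\log\log m$, and $(u\log u)^2\ll\log m\cdot\log\log m$.
\End

\ProofOf{Theorem \ref{t:sumsets}}
Apply Corollary \ref{c:pair} with $m=\lfloor t/2\rfloor$. Let $A_0$ be a largest
level set of $h$. Its density is at least $p^{-\rk P}\ge2^{-\rho}$. By Lemma
\ref{l:block} the set $A_0+A_0$ contains no subspace of codimension less than
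$r=\lceil m/\rho\rceil$.

If the constant $C$ is large enough, then $\omega(t)\ge12\rho^2$. The hypothesis
gives $L\ge\omega(t)\ge\rho$. So $M=\lfloor L/\rho\rfloor$ satisfies
$$
    Mr\ge\frac{L}{2\rho}\cdot\frac{t}{3\rho}\ge\frac{2Lt}{\omega(t)}\ge2n\,.
$$
Lemma \ref{l:copies} gives the required set, of density at least
$2^{-\rho M}\ge2^{-L}$.
\End

In the last proof $A+A$ avoids the set $\bigcup_j\pi_j^{-1}(S)$. This set is a
union of cosets of codimension at most $t/2$, and it meets every subspace of
dimension $t$. The next proposition shows that any example with these properties
has $n<t+Lt/2$. So among such examples Theorem \ref{t:sumsets} is optimal up to
a factor $O(\omega(t))$.

\Pred \label{p:sharp}
{\it Let $A\subseteq\F_2^n$ have density at least $2^{-L}$. Suppose that $A+A$ is
disjoint from a set $\Sigma$ which is a union of cosets of codimension at most
$d$. Then some subspace of codimension at most $dL$ is disjoint from $\Sigma$.}

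\Proof
For a subspace $V$ let $\beta(V)$ be the largest density of $A$ on a coset of
$V$. Suppose that $V$ meets a coset $y+U\subseteq\Sigma$ with $\codim U\le d$.
We may take $y\in V$. Since $0\in A+A$, we have $y\notin U$. Translation by $y$
splits the cosets of $V\cap U$ lying in a given coset of $V$ into pairs, and $A$
meets at most one member of each pair. Hence $\beta(V\cap U)\ge2\beta(V)$.
Starting with $V=\F_2^n$, we can replace $V$ by such a subspace $V\cap U$ at most
$L$ times, and each replacement raises the codimension by at most $d$.
\End

\Sec{Proof of Theorem \ref{t:main}.}
\label{s:ramsey}

The proof has two steps. First we construct a sum--free set $Z$ which meets all
subspaces of codimension up to about $t^2$ in an auxiliary space. Then we pull
$Z$ back by a random linear map. We show that the image of any $t$--dimensional
subspace has so few short relations that, as far as meeting $Z$ is concerned, it
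behaves like a subspace of small codimension.

Let $m\ge4$, take $p,P,Q,\rho$ from Corollary \ref{c:pair}, and let $h$ and $S$
be as in Lemma \ref{l:block}. Put $E=\F_2^m\times\F_2^m$,
$s=\lfloor m/\rho^2\rfloor$, and extend $h$ to $E$ by $h(y,z)=h(y)$. Consider the
sets
$$
    B=\{x\in E ~:~ h(x)=0\}\,,\qquad
    T=\{(y,z)\in E ~:~ y\in S,\ |z|>2m/3\}\,.
$$
Note that $0\in B$. For a positive integer $M$ define $Z=Z_1\cup\dots\cup Z_M$,
where
\begin{equation}\label{f:Z}
    Z_j=\{(x_1,\dots,x_M)\in E^M ~:~ x_j\in T,\ x_i\in B \mbox{ for all } i\ne j\}\,.
\end{equation}

\St \label{st:Z}
{\it The set $Z$ is sum--free and meets every subspace of $E^M$ of codimension
less than $Ms$.}
\medskip

We first record the properties of $B$ and $T$ which are used in the proof.

\Lemma \label{l:BT}
{\it $1)$ The set $T$ is sum--free and disjoint from $B+B$.\\
$2)$ If $\psi$ is a linear map on $E$ and $\rk\psi<m/\rho$, then $\ker\psi$ meets
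$T$.\\
$3)$ If $\psi$ is a linear map on $E$ and $\rk\psi\ge m/\rho$, then there is a
subspace $W\subseteq B$ with $\dim\psi(W)\ge s$.}

\Proof
$1)$ Three vectors of $\F_2^m$ with zero sum have at most two ones in each
coordinate, so their total weight is at most $2m$. Hence $T$ is sum--free. The
second assertion follows from part $1)$ of Lemma \ref{l:block}.

$2)$ Let $c=\rk\psi$. The projection of $\ker\psi$ to the first factor of $E$ is
a subspace of codimension at most $c<m/\rk Q$. By Lemma \ref{l:block} it contains
some $y\in S$. The set $\{z:(y,z)\in\ker\psi\}$ is a coset of codimension at most
$c<m/3$. By (\ref{f:heavy}) it contains a vector of weight greater than $2m/3$.

$3)$ Any $\rho$ vectors $a_1,\dots,a_\rho$ in the column space of $P$ have a
non--empty subfamily with zero sum. Indeed, the equation
$\sum_i v_i^{p-1}a_i=0$ is a system of $\rk P$ equations of degree at most $p-1$
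in $\rho>(p-1)\rk P$ unknowns $v_i\in\F_p$. By the Chevalley--Warning theorem the
number of solutions of such a system is divisible by $p$. So there is a non--zero
solution, and we take the $a_i$ with $v_i\ne0$.

Since $\rk\psi\ge s\rho$, there are $s\rho$ standard basis vectors of $E$ whose
images under $\psi$ are linearly independent. Divide them into $s$ groups of size
$\rho$ and apply the previous remark to the values of $h$ on each group. We get
non--zero vectors $b_1,\dots,b_s\in B$ supported on the respective groups. The
map $h$ is additive on vectors with disjoint supports, so
$W=\Span(b_1,\dots,b_s)$ is contained in $B$. The vectors $\psi(b_i)$ are sums
over disjoint non--empty parts of a linearly independent family. Hence they are
linearly independent.
\End

\ProofOf{Statement \ref{st:Z}}
Suppose that $x\in Z_a$, $x'\in Z_b$, $x''\in Z_j$ and $x+x'+x''=0$. If $a=b=j$,
then the $j$--th components are three elements of $T$ with zero sum. Otherwise
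one of the indices, say $j$, differs from the other two. Then $x_j,x'_j\in B$ and
$x_j+x'_j=x''_j\in T$. Both cases contradict part $1)$ of Lemma \ref{l:BT}.

Now let $U\subseteq E^M$ be a subspace of codimension $c<Ms$. Write
$$
    U=\{x\in E^M ~:~ \varphi_1(x_1)+\dots+\varphi_M(x_M)=0\}\,,
$$
where $\varphi_i:E\to\F_2^c$ are linear maps. We choose subspaces
$W_1,W_2,\ldots\subseteq B$ one by one. Given $W_1,\dots,W_{j-1}$, put
$$
    H_{j-1}=\varphi_1(W_1)+\dots+\varphi_{j-1}(W_{j-1})\,,\qquad H_0=\{0\}\,,
$$
and let $\psi_j:E\to\F_2^c/H_{j-1}$ be the map induced by $\varphi_j$. If
$\rk\psi_j\ge m/\rho$, then part $3)$ of Lemma \ref{l:BT} gives $W_j\subseteq B$
with $\dim H_j\ge\dim H_{j-1}+s$. Since $c<Ms$, this cannot happen for all
$j\in[M]$.

So at some step $j\le M$ we have $\rk\psi_j<m/\rho$. By part $2)$ of the lemma
there is $x_j\in T$ with $\varphi_j(x_j)\in H_{j-1}$. Choose $x_i\in W_i$, $i<j$,
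such that $\varphi_j(x_j)=\sum_{i<j}\varphi_i(x_i)$, and put $x_i=0$ for $i>j$.
Then $(x_1,\dots,x_M)\in U\cap Z_j$.
\End

For the second step we use Fourier expansions with coefficients in $\F_p$. Since
$p$ is odd, the characters of any finite vector space over $\F_2$, regarded as
functions with values $\pm1\in\F_p$, form a basis of the space of all
$\F_p$--valued functions on it. In particular, every $\Psi:\F_2^N\to\F_p$ can be
written uniquely as
$$
    \Psi(x)=\sum_{\xi\in\F_2^N}\widehat\Psi(\xi)(-1)^{\langle\xi,x\rangle}\,.
$$
Let $\Spec\Psi=\{\xi:\widehat\Psi(\xi)\ne0\}$.

\Def \label{d:closure}
Let $\D\subseteq\F_2^N$ be a set and $X\subseteq\F_2^N$ be a subspace. The
elements of $\D\cap X^\perp$ are the {\it $\D$--relations} of $X$. The subspace
$$
    X_\D=(\D\cap X^\perp)^\perp\supseteq X
$$
is the {\it $\D$--closure} of $X$.
\medskip

The codimension of $X_\D$ is the rank of the system of $\D$--relations of $X$.
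When $\D$ consists of all vectors of small weight, an upper bound for this rank
is the analogue of the condition which defines the families $\Lambda_d(k,s)$ in
\cite{Shkredov}. We need two lemmas on closures.

\Lemma \label{l:closure}
{\it Let $\Psi:\F_2^N\to\F_p$ be a function with
$\Spec\Psi+\Spec\Psi\subseteq\D$. If $\Psi$ vanishes on a subspace $X$, then it
vanishes on $X_\D$.}

\Proof
Let $\xi,\xi'\in\Spec\Psi$. If the corresponding characters agree on $X$, then
$\xi+\xi'\in\D\cap X^\perp$, and so they agree on $X_\D$. Divide $\Spec\Psi$ into
classes according to the restriction of the character to $X$. Distinct characters
of $X$ are linearly independent, so the sum of $\widehat\Psi(\xi)$ over each class
is zero. All characters of one class coincide on $X_\D$. Hence $\Psi$ vanishes
there.
\End

\Lemma \label{l:random}
{\it Let $t\le n$ be positive integers and $\D\subseteq\F_2^N$ be a set with
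$|\D|\le2^{t/2}$. Then there is a linear map $\tau:\F_2^n\to\F_2^N$ such that for
every subspace $V\subseteq\F_2^n$ of dimension $t$ the $\D$--closure of $\tau(V)$
has codimension at most $2n$.}

\Proof
Choose $\tau$ uniformly at random and put $d=2n+1$. If the conclusion fails, then
there are a subspace $V$ of dimension $t$ and linearly independent
$\xi_1,\dots,\xi_d\in\D$ orthogonal to $\tau(V)$. For fixed independent $\xi_i$
the functionals $v\mapsto\langle\xi_i,\tau(v)\rangle$ are uniform and independent,
so they all vanish on a fixed $V$ with probability $2^{-td}$. There are at most
$2^{nt}$ subspaces $V$. Hence the probability of failure is at most
$$
    2^{nt}\cdot2^{td/2}\cdot2^{-td}=2^{-t/2}<1\,.
$$
So a suitable map exists.
\End

\ProofOf{Theorem \ref{t:main}}
Put
$$
    m=\Big\lfloor\frac t{16}\Big\rfloor\,,\qquad
    M=\Big\lfloor\frac{t}{8\rho\log t}\Big\rfloor\,,\qquad
    n=\Big\lfloor\frac{Ms-1}2\Big\rfloor\,,
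$$
where $\rho=\rho(m)$ and $s=\lfloor m/\rho^2\rfloor$ as above. Since
$\rho=t^{o(1)}$, we have $n\gg t^2/(\rho^3\log t)$. So if $C$ and $t$ are large
enough, then
\begin{equation}\label{f:n}
    n\ge t^2/\omega(t)\ge t\,.
\end{equation}

Identify $E^M$ with $\F_2^N$, $N=2mM$. Let $\D$ be the set of all
$(\xi_1,\dots,\xi_M)\in E^M$ such that $|\xi_i|\le2\rho$ for all indices $i$ with
at most one exception. The space $E$ has at most $(2m+1)^{2\rho}\le t^{2\rho}$
vectors of weight at most $2\rho$. Therefore
$$
    |\D|\le M\cdot2^{2m}\cdot t^{2\rho M}\le2^{t/8}\cdot2^{t/8}\cdot2^{t/4}=2^{t/2}\,.
$$
Let $\tau:\F_2^n\to E^M$ be the map given by Lemma \ref{l:random}, and put
$$
    Z^*=\tau^{-1}(Z)\,.
$$
This set is sum--free, because $Z$ is sum--free and $\tau$ is linear. We show
that it meets every subspace $V\subseteq\F_2^n$ of dimension $t$.

Let $U$ be the $\D$--closure of $\tau(V)$. Then $\codim U\le2n<Ms$. By Statement
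\ref{st:Z} there are $j\in[M]$ and a point $x^0\in U\cap Z_j$. Let
$\Psi:E^M\to\F_p$ be the indicator function of the set
$$
    \{x\in E^M ~:~ x_j=x^0_j,\ x_i\in B \mbox{ for all } i\ne j\}\subseteq Z_j\,.
$$

Let us locate the spectrum of $\Psi$. Denote by $h_1,\dots,h_{\rk P}$ the
coordinates of $h$ in a basis of the column space of $P$. A bit $b\in\{0,1\}$
equals $(1-(-1)^b)/2$ in $\F_p$. So each $h_l$ is a linear combination of
characters of $E$ whose frequencies have weight at most one. The indicator
function of $B$ equals
$$
    \prod_{l=1}^{\rk P}\big(1-h_l^{\,p-1}\big)\,,
$$
and hence its spectrum consists of vectors of weight at most
$(p-1)\rk P\le\rho$. It follows that every $\xi\in\Spec\Psi$ satisfies
$|\xi_i|\le\rho$ for all $i\ne j$. Thus $\Spec\Psi+\Spec\Psi\subseteq\D$.

We have $\Psi(x^0)=1$ and $x^0\in U$. By Lemma \ref{l:closure} the function
$\Psi$ does not vanish identically on $\tau(V)$. So there is $v\in V$ with
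$\tau(v)\in Z_j$, that is, $v\in Z^*$.

We have found a sum--free subset of $\F_2^n$ which meets every subspace of
dimension $t$. Its restrictions to spaces of smaller dimension have the same
property. Hence $R(2,t)>n$, and the theorem follows from (\ref{f:n}).
\End

\end{document}
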